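\documentclass[preprint,12pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\rmd}{\,\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\law}{\xrightarrow{\ \mathcal L\ }}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\begin{frontmatter}

\title{A short proof of the asymptotic normality of wavelet covariances
and multivariate wavelet Whittle estimators}
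\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wavelet inference for multivariate long-range dependent time series rests on a
central limit theorem for the sample covariances of the wavelet coefficients.
For linear processes this theorem is due to Gannaz, whose proof uses
$m$-dependent approximations of decimated processes. We give a short,
self-contained proof under weaker assumptions. A sample wavelet covariance is a
quadratic form in the innovations. One Fourier bound shows that its operator
norm and its diagonal are small, and Lindeberg's method then gives the Gaussian
limit. The limit laws of the wavelet Whittle estimators follow. The computation
also corrects the centering and the covariance in the original statement, and a
bivariate example shows that these corrections are necessary.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A multivariate time series has long-range dependence (LRD) when its spectral
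density behaves like a power of the frequency near zero. The quantities to be
estimated are then one exponent per component and a long-run covariance matrix.
Semiparametric estimators based on the periodogram were studied by Lobato
\cite{Lobato} and Shimotsu \cite{Shimotsu}. Wavelets have the advantage of
treating stationary and nonstationary series alike. The wavelet Whittle
estimator is due to Moulines, Roueff and Taqqu \cite{MRT08} in dimension one
and to Achard and Gannaz \cite{AG} in higher dimension. A variant with complex
wavelets, which we do not consider, is developed in \cite{AG2}.

The limit laws of these estimators derive from the joint asymptotic normality
of the sample wavelet covariances. For univariate linear processes this was
proved by Roueff and Taqqu \cite{RTa}, by means of their limit theory for
decimated arrays \cite{RTb}. The multivariate result is the main theorem of
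Gannaz \cite[Theorem~2]{G}. Her proof, the only one we know of, follows the
same route. All scales are reindexed into one array, and the kernels are
smoothly truncated to make the array $m$-dependent. Two limit theorems of
\cite{RTb} are applied in turn. The truncation is then removed, which requires
the covariances of the truncated array, those of the original array, the mixed
ones, and an exchange of limits.

We give a proof with none of these steps. A normalized sample covariance of
$n$ coefficients is a quadratic form in the innovations, with matrix
$n^{-1/2}B_aB_b^T$, where the columns of $B_a$ are the kernels of the
coefficients of component $a$. The operator $B_a$ is bounded into $\ell^2$ and
small into $\ell^\infty$, and these two facts are the $L^2$ and $L^1$ norms of
a single Fourier bound. The second fact makes the diagonal of the form
negligible. The first allows us to replace the innovations, one at a time, by
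Gaussian vectors, and then to conclude by diagonalization. No limit theorem for
dependent variables and no lemma of the papers above is assumed.

The ingredients have a history. That a small operator norm makes a quadratic
form nearly Gaussian is classical: see de Jong \cite{dJ}, and Giraitis,
Taniguchi and Taqqu \cite{GTT} for martingale differences. This principle is
applied to periodograms of linear processes in \cite{BGK,GK}, and to wavelet
coefficients of Gaussian processes in \cite{MRT08}. Lindeberg's method for
multilinear forms is found in Rotar' \cite{Rotar} and in Mossel, O'Donnell and
Oleszkiewicz \cite{MOO}. The filter estimate is from \cite{MRT07}, and the
observation that decimation removes the fourth cumulant is from \cite{RTb}.
Our contribution is the direct reduction of the multivariate non-Gaussian
theorem to the two bounds on $B_a$.

Every process and wavelet allowed in \cite{G} is covered. However,
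\cite[Theorem~2]{G} is not correct exactly as printed (we refer throughout to
the arXiv version). Its covariance omits a phase term, and its centering at the
limit of the mean requires a bias condition. We prove the Gaussian limit around
the mean over the whole range of scales of \cite{G}, with the exact covariance,
and we bound the bias separately. The results on the Whittle estimators need
related corrections, which are stated where they arise.

Section~\ref{sec:model} describes the model and the wavelets.
Section~\ref{sec:cov} contains the main theorem, and Section~\ref{sec:whittle}
its consequences for Whittle estimation. Section~\ref{sec:ex} shows on an
example that the corrections cannot be avoided. The proofs are in the
appendices.

\section{The multivariate long-range dependence framework}\label{sec:model}

Let $X=\{X(t),\,t\in\Z\}$ take values in $\R^p$. Its LRD parameters are
$d=D+d^*$, with $D\in\N^p$ and $d^*\in(-1/2,1/2)^p$. Put
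$\mathbb LX(t)=X(t+1)-X(t)$ and $Z_a=\mathbb L^{D_a}X_a$. We say that $X$ has
generalized spectral density $f$ if $Z$ is centered and
\[
\E[Z_a(t+m)Z_b(t)]=\int_{-\pi}^{\pi}\rme^{\rmi m\lambda}
(\rme^{\rmi\lambda}-1)^{D_a}(\rme^{-\rmi\lambda}-1)^{D_b}
f_{a,b}(\lambda)\rmd\lambda .
\]
\begin{enumerate}[label=(M\arabic*)]
\item $f_{a,b}(\lambda)=\Omega_{a,b}(1-\rme^{-\rmi\lambda})^{-d_a}
(1-\rme^{\rmi\lambda})^{-d_b}f^S_{a,b}(\lambda)$, with $\Omega$ real and
symmetric.
\item $|f^S_{a,b}(\lambda)-1|\le L|\lambda|^\beta$ on $(-\pi,\pi)$, for some
$L>0$ and $0<\beta\le2$.
\end{enumerate}
Set $\beta_*=\beta$ if $d_a=d_b$ whenever $\Omega_{a,b}\ne0$, and
$\beta_*=\min(\beta,1)$ otherwise. Since
$1-\rme^{-\rmi\lambda}=2\sin(\lambda/2)\rme^{\rmi(\pi-\lambda)/2}$ on
$(0,\pi)$, we have, for $0<|\lambda|<\pi$,
\begin{equation}\label{eq:f}
\bigl||\lambda|^{d_a+d_b}f_{a,b}(\lambda)-\Theta_{a,b}(\lambda)\bigr|
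\le C|\lambda|^{\beta_*},\quad
\Theta_{a,b}(\lambda)=\Omega_{a,b}\rme^{-\rmi\sgn(\lambda)\pi(d_a-d_b)/2}.
\end{equation}
Assumptions (M1) and (M2) are used only through \eqref{eq:f}. Constants $C$ may
depend on the model and on the wavelet, but not on the scale $j$ or the sample
size. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator
norm, $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $\circ$ for the entrywise
product.

\subsection{Linear representation}

\begin{enumerate}[label=(M3)]
\item $Z(t)=\sum_{s\in\Z}A(t+s)\eps(s)$, where the real $p\times p$ matrices
$A(s)$ are square summable and, with $\mathcal F_t=\sigma(\eps(s),s\le t)$ and
a constant $\mu$,
\[
\E[\eps(t)|\mathcal F_{t-1}]=0,\quad
\E[\eps(t)\eps(t)^T|\mathcal F_{t-1}]=I_p,\quad
\E[|\eps(t)|^4|\mathcal F_{t-1}]\le\mu .
\]
\end{enumerate}
In \cite{G} the conditional fourth moments must also be constant, and a further
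assumption (M4) requires the rescaled transfer function of $A$ to converge in
modulus. We need neither.

\subsection{Wavelet coefficients}

Let $\phi,\psi\in L^2(\R)$ be real, and write
$\hat\psi(\xi)=\int\psi(t)\rme^{-\rmi\xi t}\rmd t$. We keep the assumptions of
\cite{G}.
\begin{enumerate}[label=(W\arabic*)]
\item $\phi$ and $\psi$ are compactly supported, and $\int\phi=\int\psi^2=1$.
\item $|\hat\psi(\xi)|\le C(1+|\xi|)^{-\alpha}$ for some $\alpha>1$.
\item $\int t^\ell\psi(t)\rmd t=0$ for $0\le\ell<M$, where $M\ge2$.
\item $\sum_kk^\ell\phi(\cdot-k)$ is a polynomial of degree $\ell$ for
$1\le\ell<M$.
\item $(1+\beta)/2-\alpha<d_a\le M$ for every $a$.
\end{enumerate}
The wavelet coefficient at scale $j\ge0$ and position $k\in\Z$ is
\[
W(j,k)=\int_\R\Bigl(\sum_{l\in\Z}X(l)\phi(t-l)\Bigr)
2^{-j/2}\psi(2^{-j}t-k)\rmd t .
\]
A sample of size $N$ provides
$n_j=\max(0,\lfloor2^{-j}(N-T_\psi+1)-T_\psi+1\rfloor)$ coefficients at scale
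$j$, where $T_\psi\ge1$ is determined by the supports. We only use that
$2^{-j}N-C\le n_j\le2^{-j}N$.

\section{Asymptotic normality of wavelet covariances and correlations}
\label{sec:cov}

Let $\Lambda_j(d)=\diag(2^{jd_1},\dots,2^{jd_p})$. The sample wavelet
covariance and its normalized version are
\[
\hat\Sigma(j)=\frac1{n_j}\sum_{k=0}^{n_j-1}W(j,k)W(j,k)^T,\qquad
\hat T(j)=\Lambda_j(d)^{-1}\hat\Sigma(j)\Lambda_j(d)^{-1}.
\]
Put $T(j)=\E\hat T(j)$, $K(\delta)=\int_\R|\xi|^{-\delta}|\hat\psi(\xi)|^2\rmd\xi$
and
\[
G_{a,b}=\Omega_{a,b}\cos\bigl(\pi(d_a-d_b)/2\bigr)K(d_a+d_b).
\]

\begin{prop}\label{prop:bias}
Under (M1)--(M2) and (W1)--(W5), $\|T(j)-G\|\le C2^{-j\beta_*}$.
\end{prop}

This is \cite[Proposition~2]{AG} with $\beta_*$ in place of $\beta$. To
describe the fluctuations, define for $u\in\N$
\begin{align*}
F_{a,b}(u;\xi)&=2^{u(1/2-d_b)}\,\overline{\hat\psi(\xi)}\,\hat\psi(2^u\xi)\,
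|\xi|^{-d_a-d_b}\,\Theta_{a,b}(\xi),\\
S_{a,b}(u;\lambda)&=\sum_{t\in\Z}F_{a,b}(u;\lambda+2\pi t).
\end{align*}

\begin{thm}\label{thm:main}
Assume (M1)--(M3) and (W1)--(W5). Let $j_0\to\infty$ and $N2^{-j_0}\to\infty$.
Then, for every $\Delta\in\N$,
\[
\Bigl\{\sqrt{n_{j_0+u}}\bigl(\hat T(j_0+u)-T(j_0+u)\bigr)\Bigr\}_{0\le u\le\Delta}
\law\{Q(u)\}_{0\le u\le\Delta},
\]
where $Q$ is a centered stationary Gaussian sequence of symmetric matrices.
For $u,v\ge0$,
\begin{multline}\label{eq:V}
\cov\bigl(Q_{a,b}(v),Q_{a',b'}(v+u)\bigr)\\
=2^{-u/2}\,2\pi\int_{-\pi}^{\pi}\bigl(S_{a,a'}\overline{S_{b,b'}}
+S_{a,b'}\overline{S_{b,a'}}\bigr)(u;\lambda)\rmd\lambda .
\end{multline}
The centering $T(j_0+u)$ may be replaced by $G$ if, in addition,
\begin{equation}\label{eq:nobias}
N2^{-j_0(1+2\beta_*)}\to0 .
\end{equation}
\end{thm}

Both results are proved in \ref{app:main}.

\begin{rem}
Let $D_u(\cdot;\delta)$ be the $2\pi$-periodization of
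$2^{u/2}|\xi|^{-\delta}\overline{\hat\psi(\xi)}\hat\psi(2^u\xi)$, and let
\[
\tilde I_u(\delta_1,\delta_2)=\frac{2\pi}{K(\delta_1)K(\delta_2)}
\int_{-\pi}^\pi D_u(\lambda;\delta_1)\overline{D_u(\lambda;\delta_2)}\rmd\lambda .
\]
If $\Theta$ is real, for instance if the $d_a$ are equal or $\Omega$ is
diagonal, then \eqref{eq:V} equals
\begin{multline*}
2^{-u(1/2+d_{a'}+d_{b'})}\bigl(G_{a,a'}G_{b,b'}\tilde I_u(d_a+d_{a'},d_b+d_{b'})\\
+G_{a,b'}G_{b,a'}\tilde I_u(d_a+d_{b'},d_b+d_{a'})\bigr).
\end{multline*}
For $u=v=0$ this is the expression in \cite{G}. It is claimed there for every
$\Theta$, and Section~\ref{sec:ex} shows that it can fail when $\Theta$ is not
real. At the other scales the normalization printed in \cite{G} differs from
ours. It makes the variance of $Q(v)$ depend on $v$, which is impossible
because $j_0+v$ is itself an admissible choice of $j_0$.
\end{rem}

Suppose that all $G_{a,a}>0$, and let
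$\rho_{a,b}=G_{a,b}/\sqrt{G_{a,a}G_{b,b}}$. The differential of this ratio with
respect to $G$ is
\[
\mathcal R_{a,b}(Q)=\frac{Q_{a,b}}{\sqrt{G_{a,a}G_{b,b}}}
-\frac{\rho_{a,b}}2\Bigl(\frac{Q_{a,a}}{G_{a,a}}+\frac{Q_{b,b}}{G_{b,b}}\Bigr).
\]
The matrices $\hat\Sigma(j)$ and $\hat T(j)$ have the same correlations
$\hat\rho_{a,b}(j)$, so the delta method gives the following.

\begin{cor}
Under the assumptions of Theorem~\ref{thm:main} and \eqref{eq:nobias},
\[
\sqrt{n_{j_0}}\bigl(\hat\rho_{a,b}(j_0)-\rho_{a,b}\bigr)\law\mathcal R_{a,b}(Q(0)),
\]
jointly in $a<b$. If $\Omega$ is diagonal, the limits are independent, with
variances $\tilde I_0(2d_a,2d_b)$.
\end{cor}

\section{Asymptotic normality of the Whittle estimators}\label{sec:whittle}

In this section the true LRD parameter is written $d^0$, and $\hat T$, $G$, $Q$
refer to it. Take scales $j_0<j_1$ with $n_{j_1}\ge1$. Let
$n=\sum_{j=j_0}^{j_1}n_j$ and $\bar\jmath=n^{-1}\sum_{j=j_0}^{j_1}jn_j$. The
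estimator $\hat d$ of \cite{AG} minimizes over $\R^p$ the function
\begin{gather*}
R(d)=\log\det\hat G(d)+2\log(2)\,\bar\jmath\sum_ad_a,\\
\text{where}\quad
\hat G(d)=\frac1n\sum_{j=j_0}^{j_1}n_j\Lambda_j(d)^{-1}\hat\Sigma(j)\Lambda_j(d)^{-1}.
\end{gather*}
As in \cite{G}, the matrix $G$ must be invertible. Being a limit of covariance
matrices, it is then positive definite, and so is $J=I_p+G^{-1}\circ G$ by
Schur's product theorem. For $\Delta\in\{1,\dots,\infty\}$ set
\[
\nu_u=\frac{2^{-u}}{2-2^{-\Delta}},\qquad
\eta=\sum_{u=0}^\Delta u\nu_u,\qquad
\kappa=\sum_{u=0}^\Delta(u-\eta)^2\nu_u .
\]
We write $\dg(\cdot)$ for the vector of diagonal entries of a matrix.

\begin{thm}\label{thm:d}
Assume (M1)--(M3), (W1)--(W5) and that $G$ is invertible. Let
$j_1-j_0\to\Delta\in\{1,\dots,\infty\}$ and $N2^{-j_0}\to\infty$, and assume
\eqref{eq:nobias}. Then $R$ has a minimizer with probability tending to one,
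and
\[
\sqrt n(\hat d-d^0)\law U=\frac{J^{-1}}{\kappa\log2}
\sum_{u=0}^\Delta\sqrt{\nu_u}\,(u-\eta)\dg\bigl(G^{-1}Q(u)\bigr).
\]
Thus $U$ is centered Gaussian with covariance
$(\kappa\log2)^{-2}J^{-1}\Upsilon J^{-1}$, where
\begin{multline*}
\Upsilon_{a,a'}=\sum_{b,b'}(G^{-1})_{a,b}(G^{-1})_{a',b'}\\
\times\sum_{u,u'=0}^\Delta\sqrt{\nu_u\nu_{u'}}(u-\eta)(u'-\eta)
\cov\bigl(Q_{a,b}(u),Q_{a',b'}(u')\bigr).
\end{multline*}
\end{thm}

We turn to the long-run covariance. Let $\hat\rho_{a,b}$ be the correlations of
$\hat G(\hat d)$, and let $Q^G=\sum_{u=0}^\Delta\sqrt{\nu_u}\,Q(u)$.

\begin{thm}\label{thm:G}
Under the assumptions of Theorem~\ref{thm:d}, jointly with its conclusion and
jointly in $a,b$,
\begin{gather*}
\sqrt n\bigl(\Lambda_{\bar\jmath}(\hat d-d^0)\,\hat G(\hat d)\,
\Lambda_{\bar\jmath}(\hat d-d^0)-G\bigr)\law Q^G,\\
\sqrt n(\hat\rho_{a,b}-\rho_{a,b})\law\mathcal R_{a,b}(Q^G).
\end{gather*}
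If moreover $j_0^2/n\to0$, then
\[
\frac{\sqrt n}{j_0}\bigl(\hat G_{a,b}(\hat d)-G_{a,b}\bigr)
\law-\log(2)\,G_{a,b}(U_a+U_b).
\]
\end{thm}

The proofs, consistency included, are in \ref{app:whittle}.

\begin{rem}
When $\beta_*=\beta$, our conditions on $j_0$ are those of \cite[Theorem~4]{G}
without the factor $\log(N)^2$. When $\beta_*<\beta$, condition
\eqref{eq:nobias} cannot in general be imposed with $\beta$ instead; see
Section~\ref{sec:ex}.
\end{rem}

\begin{rem}
Theorem~5 of \cite{G} gives the rate $\sqrt n$ for $\hat G(\hat d)$ itself.
The factor $j_0$ cannot be dropped, however. For $p=1$, Gaussian white noise
and an orthonormal wavelet, the $Q(u)$ are independent $\mathcal N(0,2G^2)$
variables. Then $U$ has variance $1/(2\kappa\log(2)^2)>0$, so
$\sqrt n(\hat G(\hat d)-G)$ is not tight. The correlations, on which the
connectivity tests of \cite{G} are based, do converge at rate $\sqrt n$.
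\end{rem}

\section{Illustration on a bivariate model}\label{sec:ex}

Consider the Gaussian ARFIMA$(0,d,0)$ process with $d=(1/4,0)$, $f^S_{a,b}=1$,
and $\Omega$ positive definite with $\Omega_{1,2}\ne0$. Take a wavelet with
$\alpha>3/2$. The assumptions of \cite{G} hold with $\beta=2$.

\paragraph{The covariance}
Let $g_+$ and $g_-$ be the $2\pi$-periodizations of
$|\xi|^{-1/4}|\hat\psi(\xi)|^2$ and of
$\sgn(\xi)|\xi|^{-1/4}|\hat\psi(\xi)|^2$. Then
$S_{1,2}(0;\cdot)=\Omega_{1,2}(\cos(\pi/8)g_+-\rmi\sin(\pi/8)g_-)$, and
\eqref{eq:V} gives
\[
\cov\bigl(Q_{1,1}(0),Q_{2,2}(0)\bigr)=2G_{1,2}^2\tilde I_0(\tfrac14,\tfrac14)
+4\pi\Omega_{1,2}^2\sin^2(\tfrac\pi8)\int_{-\pi}^\pi g_-^2 .
\]
The formula of \cite{G} gives only the first term. The Fourier coefficients of
$g_-$ are the values at the integers of
$z(s)=\int\rme^{\rmi s\xi}\sgn(\xi)|\xi|^{-1/4}|\hat\psi(\xi)|^2\rmd\xi$. This
function is odd and not identically zero, so $z(s)\ne0$ for some $s>0$.
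Replacing $\psi$ by $\sqrt s\,\psi(s\,\cdot)$ preserves (W1)--(W5) and makes
$z(1)\ne0$. The second term is then positive.

\paragraph{The centering}
Here $f_{a,a}(\lambda)=\Omega_{a,a}|\lambda|^{-2d_a}(1+O(\lambda^2))$, whereas
\[
\operatorname{Re}f_{1,2}(\lambda)=\Omega_{1,2}|\lambda|^{-1/4}
\bigl(\cos\tfrac\pi8+\tfrac18|\lambda|\sin\tfrac\pi8+O(\lambda^2)\bigr).
\]
The term in $|\lambda|$ comes from the second-order phase considered by
Shimotsu \cite{Shimotsu}. Insert these expansions in \eqref{eq:T} below, and
use \eqref{eq:gain} with $s=2$ for the leading terms and $s=1$ for the term in
$|\lambda|$. This gives $T(j)=G+2^{-j}E+O(4^{-j})$, where $E$ is symmetric with
zero diagonal and
\[
E_{1,2}=\tfrac18\Omega_{1,2}\sin(\pi/8)K(-3/4)\ne0 .
\]
Now take $N=2^{4j_0}$ and $j_1=j_0+1$, as Theorems~2 and~4 of \cite{G} allow.
Then $\sqrt{n_{j_0}}(T_{1,2}(j_0)-G_{1,2})\sim2^{j_0/2}E_{1,2}$, so
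$\sqrt{n_{j_0}}(\hat T(j_0)-G)$ is not tight. Likewise, in the expansion
\eqref{eq:lin} below, $2^{j_0}Y\to-E/9$ in probability, and both entries of
$\dg(G^{-1}E)$ equal $(G^{-1})_{1,2}E_{1,2}\ne0$. Hence $\sqrt n(\hat d-d^0)$
is not tight either.

\section*{Conclusion}

The Gaussian limit of sample wavelet covariances comes from two properties of
the wavelet kernels. Their Gram matrix is bounded, and at coarse scales no
single innovation carries much weight. Both are read off the spectral density,
which is why no assumption on the transfer function is needed. Tests that
involve correlated components with different LRD parameters should use the
covariance \eqref{eq:V} and the bias condition \eqref{eq:nobias}.

\appendix

\section{Kernels of the wavelet coefficients}

For a sequence $g$ we write $\check g(\lambda)=\sum_lg(l)\rme^{\rmi\lambda l}$.

\subsection{The wavelet filter}

We have $W(j,k)=\sum_lh_j(l-2^jk)X(l)$, with
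$h_j(x)=2^{-j/2}\int\phi(t-x)\psi(2^{-j}t)\rmd t$. Define
\[
\chi_j(\xi)=2^{-j/2}\check h_j(2^{-j}\xi)\mathbf 1_{|\xi|\le2^j\pi},\qquad
\omega(\xi)=|\xi|^M(1+|\xi|)^{-M-\alpha}.
\]
By (W2) and (W3), $|\hat\psi|\le C\omega$. Since $\alpha>1$ and
$-1/2<d_a\le M$, we can fix $\gamma\in(1/2,1)$ such that, for all $a$,
\begin{equation}\label{eq:env}
|\xi|^{-d_a}\omega(\xi)\le(1+|\xi|)^{-\alpha-d_a}\le(1+|\xi|)^{-\gamma}.
\end{equation}
The next estimate is a form of \cite[Proposition~3]{MRT07}; we include its
proof.

\begin{lem}\label{lem:filter}
For $|\xi|\le2^j\pi$,
\[
\bigl|\chi_j(\xi)-\hat\phi(2^{-j}\xi)\overline{\hat\psi(\xi)}\bigr|
\le C\omega(\xi)\bigl(2^{-j}(1+|\xi|)\bigr)^2 .
\]
In particular $|\chi_j|\le C\omega$, and $\chi_j\to\overline{\hat\psi}$
pointwise.
\end{lem}

\begin{proof}
Differencing the case $\ell=1$ of (W4) shows that $\sum_k\phi(\cdot-k)$ is also
a polynomial. So for $0\le\ell<M$ the periodic function
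$\sum_k(t-k)^\ell\phi(t-k)$ is a polynomial, hence a constant. Its Fourier
coefficients $\rmi^\ell\hat\phi^{(\ell)}(2\pi m)$ therefore vanish for $m\ne0$.
As $\hat\phi^{(M)}$ is bounded, $|\hat\phi(\lambda+2\pi m)|\le C|\lambda|^M$
uniformly in $m\neq0$.

The function $h_j$ is continuous with compact support, and Poisson's formula
gives the absolutely convergent series
\[
2^{-j/2}\check h_j(\lambda)=\sum_{m\in\Z}\hat\phi(\lambda+2\pi m)\,
\overline{\hat\psi(2^j(\lambda+2\pi m))}.
\]
For $\lambda=2^{-j}\xi\in[-\pi,\pi]$, the terms $m\ne0$ contribute at most
$C|\lambda|^M2^{-j\alpha}=C\omega(\xi)(2^{-j}(1+|\xi|))^{M+\alpha}$. Finally,
$M+\alpha\ge2$ and $2^{-j}(1+|\xi|)\le1+\pi$.
\end{proof}

\subsection{Norms and inner products of the kernels}

Let $\mathcal H=\ell^2(\Z;\R^p)$. The map
$y\mapsto\langle y,\eps\rangle=\sum_ty(t)^T\eps(t)$ is an isometry from
$\mathcal H$ into $L^2(\PP)$. Suppose that $g$ is real and finitely supported,
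and that $\check g$ vanishes to order $M$ at zero. Since $D_a\le M$, $\check g$
is divisible by $(\rme^{\rmi\lambda}-1)^{D_a}$. Hence $\sum_lg(l)X_a(l)$ is a
finite combination of values of $Z_a$, and it equals $\langle y,\eps\rangle$
for a kernel $y\in\mathcal H$. If $y'$ corresponds in the same way to $g'$ and
$X_b$, the definition of $f$ gives
\begin{equation}\label{eq:iso}
\langle y,y'\rangle=\int_{-\pi}^\pi\check g\,\overline{\check g'}\,f_{a,b}\rmd\lambda .
\end{equation}
By Lemma~\ref{lem:filter} this applies to the wavelet filters. Write
$2^{-jd_a}W_a(j,k)=\langle y_{a,j,k},\eps\rangle$, and define
\[
B_{a,j}:\R^{n_j}\to\mathcal H,\qquad B_{a,j}c=\sum_{k=0}^{n_j-1}c_k\,y_{a,j,k}.
\]
Let $B_{a,j}(t)$ be the $p\times n_j$ matrix of the map $c\mapsto(B_{a,j}c)(t)$.

\begin{lem}\label{lem:B}
$\|B_{a,j}\|\le C$ and $\sup_t\|B_{a,j}(t)\|\le C2^{-j(\gamma-1/2)}$.
\end{lem}

\begin{proof}
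The kernel $y=B_{a,j}c$ corresponds to
$\check g(\lambda)=2^{-jd_a}\check c(2^j\lambda)\check h_j(\lambda)$. Shifting
$g$ shifts $y$, so \eqref{eq:iso} shows that $|\check y|^2$ and
$2\pi|\check g|^2f_{a,a}$ have the same Fourier coefficients. They are thus
equal almost everywhere. By \eqref{eq:f}, Lemma~\ref{lem:filter} and
\eqref{eq:env},
\[
|\check y(2^{-j}\xi)|\le C2^{j/2}\,|\check c(\xi)|\,(1+|\xi|)^{-\gamma},
\qquad|\xi|\le2^j\pi .
\]
Over each period, $\int|\check c|^2=2\pi|c|^2$ and $\int|\check c|\le2\pi|c|$.
Summing over periods,
\begin{align*}
\sum_t|y(t)|^2&=\frac1{2\pi}\int_{-\pi}^\pi|\check y|^2
\le C|c|^2\sum_{m\in\Z}(1+|m|)^{-2\gamma}\le C|c|^2,\\
\sup_t|y(t)|&\le\frac1{2\pi}\int_{-\pi}^\pi|\check y|
\le C|c|2^{-j/2}\sum_{|m|\le2^j}(1+|m|)^{-\gamma}\le C|c|2^{j(1/2-\gamma)}.
\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:r}
Fix $u\ge0$. Then
$\langle y_{a,j,k},y_{b,j+u,k'}\rangle=r^j_{a,b}(k-2^uk')$, where the real
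sequence $r^j_{a,b}$ converges in $\ell^2(\Z)$, as $j\to\infty$, to
$r_{a,b}(m)=\int_{-\pi}^\pi\rme^{\rmi m\lambda}S_{a,b}(u;\lambda)\rmd\lambda$.
\end{lem}

\begin{proof}
By \eqref{eq:iso} with $\lambda=2^{-j}\xi$, the identity holds with
$r^j_{a,b}(m)=\int_\R\rme^{\rmi m\xi}F^j(\xi)\rmd\xi$, where
\[
F^j(\xi)=2^{u(1/2-d_b)}\chi_j(\xi)\,\overline{\chi_{j+u}(2^u\xi)}\;
2^{-j(d_a+d_b)}f_{a,b}(2^{-j}\xi).
\]
By \eqref{eq:f}, Lemma~\ref{lem:filter} and \eqref{eq:env}, for $\xi\neq0$ we
have $F^j(\xi)\to F_{a,b}(u;\xi)$ and $|F^j(\xi)|\le C_u(1+|\xi|)^{-2\gamma}$.
As $2\gamma>1$, the periodization of $F^j$ converges to $S_{a,b}(u;\cdot)$
boundedly and almost everywhere, hence in $L^2(-\pi,\pi)$. Parseval's identity
concludes.
\end{proof}

\section{A lemma on quadratic forms}

For a finite-rank operator $P=\sum_ix_iy_i^T$ on $\mathcal H$, put
\[
q_P(\eps)=\sum_i\bigl(\langle x_i,\eps\rangle\langle y_i,\eps\rangle
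-\langle x_i,y_i\rangle\bigr).
\]
This variable depends only on $P$, and linearly. Let $P_{t,s}$ be the
$p\times p$ blocks of $P$, and let
$\|P\|_{\rm d}=(\sum_t\|P_{t,t}\|_2^2)^{1/2}$. We use Burkholder's inequality
\cite[Theorem~2.10]{HH} in the following form, obtained with Minkowski's
inequality: martingale differences $\zeta_s$ satisfy
$\|\sum_s\zeta_s\|_{L^4}^2\le C\sum_s\|\zeta_s\|_{L^4}^2$.

\begin{lem}\label{lem:q}
Let $\eps$ be as in (M3), and let $P$ be symmetric of finite rank. Then
$\E|q_P(\eps)|\le C\|P\|_2$ and
\[
\bigl|\E\rme^{\rmi q_P(\eps)}-\rme^{-\|P\|_2^2}\bigr|
\le C\bigl(\|P\|_{\rm d}+\|P\|\,\|P\|_2^2\bigr),
\]
where $C$ depends only on $p$ and $\mu$.
\end{lem}

\begin{proof}
Restricting $P$ to a finite window of indices increases none of the three
norms. As the window grows, the form converges in $L^1$ and the
Hilbert--Schmidt norm converges. We may therefore assume that $P$ is a finite
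matrix. Let $g(t)$ be independent $\mathcal N(0,I_p)$ vectors, independent of
$\eps$.

\emph{Step 1. Removing the diagonal.} Write
\[
q_P(\eps)=q^\circ(\eps)+\sum_t\bigl(\eps(t)^TP_{t,t}\eps(t)-\tr P_{t,t}\bigr),
\qquad q^\circ(\eps)=2\sum_{s<t}\eps(t)^TP_{t,s}\eps(s).
\]
Both terms are sums of martingale differences in $t$. Their second moments are
at most $2\|P\|_2^2$ and $\mu\|P\|_{\rm d}^2$ respectively. This proves the
first claim. It also shows that replacing $q_P$ by $q^\circ$ changes
$\E\rme^{\rmi q_P}$ by at most $C\|P\|_{\rm d}$, for $\eps$ and likewise for
$g$.

\emph{Step 2. Replacing the innovations.} Evaluate $q^\circ$ at the sequence
equal to $\eps(s)$ for $s<t$, to $x$ for $s=t$, and to $g(s)$ for $s>t$. The
result is an affine function $\ell_t+V_t^Tx$, with
\[
V_t=2\sum_{s<t}P_{t,s}\eps(s)+2\sum_{s>t}P_{t,s}g(s).
\]
The pair $(\ell_t,V_t)$ is measurable with respect to
$\mathcal F_{t-1}\vee\sigma(g(s),s>t)$. Given this $\sigma$-field, $\eps(t)$
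and $g(t)$ both have mean zero, covariance $I_p$ and a bounded third absolute
moment. Expand $\rme^{\rmi V_t^Tx}$ to second order at $x=\eps(t)$ and at
$x=g(t)$, and telescope over $t$:
\[
\bigl|\E\rme^{\rmi q^\circ(\eps)}-\E\rme^{\rmi q^\circ(g)}\bigr|
\le C\sum_t\E|V_t|^3\le C\sum_tv_t^3,\qquad v_t^2=\sum_s\|P_{t,s}\|_2^2 .
\]
The second inequality is Burkholder's. Since $v_t^2\le p\|P\|^2$ and
$\sum_tv_t^2=\|P\|_2^2$, the bound is at most $C\|P\|\|P\|_2^2$.

\emph{Step 3. The Gaussian form.} Diagonalizing $P$ gives
$q_P(g)=\sum_i\lambda_i(z_i^2-1)$, with $z_i$ independent standard normal
variables. The variables $\lambda_i(z_i^2-1)$ and $\sqrt2\lambda_iz_i$ have the
same first two moments, so their characteristic functions at $1$ differ by at
most $C|\lambda_i|^3$. Hence
\[
\bigl|\E\rme^{\rmi q_P(g)}-\rme^{-\sum_i\lambda_i^2}\bigr|
\le C\sum_i|\lambda_i|^3\le C\|P\|\|P\|_2^2 .\qedhere
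\]
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:bias}}
\label{app:main}

\subsection{Proof of Theorem~\ref{thm:main}}

By definition,
\[
\sqrt{n_j}\bigl(\hat T_{a,b}(j)-T_{a,b}(j)\bigr)=q_{P^{a,b,j}}(\eps),\qquad
P^{a,b,j}=\frac{B_{a,j}B_{b,j}^T+B_{b,j}B_{a,j}^T}{2\sqrt{n_j}} .
\]
This operator has rank at most $2n_j$. By Lemma~\ref{lem:B},
$\sum_t\|B_{b,j}(t)\|_2^2=\|B_{b,j}\|_2^2\le Cn_j$, and therefore
$\sum_t\|B_{a,j}(t)B_{b,j}(t)^T\|_2^2\le Cn_j2^{-j(2\gamma-1)}$. Thus
\begin{equation}\label{eq:norms}
\|P^{a,b,j}\|\le Cn_j^{-1/2},\quad\|P^{a,b,j}\|_2\le C,\quad
\|P^{a,b,j}\|_{\rm d}\le C2^{-j(\gamma-1/2)}.
\end{equation}
Let $P$ be a linear combination, with fixed real coefficients, of the operators
$P^{a,b,j_0+u}$, $0\le u\le\Delta$. By \eqref{eq:norms} and Lemma~\ref{lem:q},
$\E\rme^{\rmi q_P(\eps)}-\rme^{-\tr P^2}\to0$. By L\'evy's continuity theorem,
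it remains to show that $2\tr(P^{a,b,j}P^{a',b',j+u})$ tends to \eqref{eq:V}
for $j=j_0+v$. By Lemma~\ref{lem:r}, this quantity equals
\[
\sum_{m\in\Z}
\frac{\#\{(k,k'):k-2^uk'=m\}}{\sqrt{n_jn_{j+u}}}\,
\bigl(r^j_{a,a'}r^j_{b,b'}+r^j_{a,b'}r^j_{b,a'}\bigr)(m),
\]
where $0\le k<n_j$ and $0\le k'<n_{j+u}$. The number of pairs is at most
$n_{j+u}$. For fixed $m$ it is $n_{j+u}+O(1)$, because $n_j=2^un_{j+u}+O(1)$.
So the fraction is bounded and tends to $2^{-u/2}$. The other factor converges
in $\ell^1(\Z)$, by Lemma~\ref{lem:r} and the Cauchy--Schwarz inequality. The
limit is
\[
2^{-u/2}\sum_{m\in\Z}(r_{a,a'}r_{b,b'}+r_{a,b'}r_{b,a'})(m),
\]
which is \eqref{eq:V} by Parseval's identity. The last assertion of the theorem
follows from Proposition~\ref{prop:bias}.\qed

\subsection{Proof of Proposition~\ref{prop:bias}}

Let $\delta=d_a+d_b$. As in \eqref{eq:iso}, and since $|\hat\psi|$ is even,
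\begin{equation}\label{eq:T}
T_{a,b}(j)=\int_\R|\chi_j|^2\,2^{-j\delta}f_{a,b}(2^{-j}\xi)\rmd\xi,\quad
G_{a,b}=\int_\R|\hat\psi|^2|\xi|^{-\delta}\Theta_{a,b}\rmd\xi .
\end{equation}
The function $|\hat\phi|^2$ is smooth and even, so
$|\hat\phi(\lambda)|^2=1+O(\lambda^2)$. With Lemma~\ref{lem:filter} this gives,
for $0\le s\le2$ and $|\xi|\le2^j\pi$,
\begin{equation}\label{eq:gain}
\bigl||\chi_j(\xi)|^2-|\hat\psi(\xi)|^2\bigr|
\le C\omega(\xi)^2\bigl(2^{-j}(1+|\xi|)\bigr)^s .
\end{equation}
This also holds for $|\xi|>2^j\pi$, where $\chi_j=0$. Take $s=\beta_*$. By
\eqref{eq:f} and \eqref{eq:env}, the two integrands in \eqref{eq:T} differ by
at most $C2^{-j\beta_*}(1+|\xi|)^{\beta_*-2\alpha-\delta}$, which is integrable
by (W5).\qed

\section{Proofs of Theorems~\ref{thm:d} and~\ref{thm:G}}\label{app:whittle}

Steps 1 to 3 do not use \eqref{eq:nobias}, but only its consequence
$j_0\to\infty$.

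\paragraph{Step 1. The criterion}
For $0\le u\le j_1-j_0$, put $\hat T_u=\hat T(j_0+u)$ and $w_u=n_{j_0+u}/n$.
The bounds on $n_j$ and dominated convergence give $w_u\le C2^{-u}$,
$w_u\to\nu_u$ and $\bar u:=\bar\jmath-j_0\to\eta$. For $x\in\R^p$ let
$\Gamma(x)=\Lambda_{\bar\jmath}(x)\hat G(d^0+x)\Lambda_{\bar\jmath}(x)$, that is,
\[
\Gamma_{a,b}(x)=\sum_uw_u2^{-(u-\bar u)(x_a+x_b)}(\hat T_u)_{a,b}.
\]
Then $R(d^0+x)-\log\det\Gamma(x)$ is constant, so $\hat x=\hat d-d^0$ minimizes
$\log\det\Gamma$. By Lemma~\ref{lem:q}, \eqref{eq:norms} and
Proposition~\ref{prop:bias},
\begin{equation}\label{eq:L1}
\E\|\hat T_u-G\|\le C\bigl((nw_u)^{-1/2}+2^{-j_0\beta_*}\bigr).
\end{equation}
Hence $\sum_uw_u2^{u/4}\|\hat T_u-G\|\to0$ in probability. On the ball
$|x|\le1/10$, the function $2^{-(u-\bar u)(x_a+x_b)}$ and its first two
derivatives are $O(2^{u/4})$. Therefore, in probability, uniformly on this ball
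and together with two derivatives,
\begin{equation}\label{eq:C2}
\Gamma_{a,b}(x)\to G_{a,b}\,\theta(x_a+x_b),\qquad
\theta(s)=\sum_{u=0}^\Delta\nu_u2^{-(u-\eta)s}.
\end{equation}

\paragraph{Step 2. Consistency}
Following an idea of \cite{AG}, we use Oppenheim's inequality
\cite[Section~7.8]{HJ}: $\det(G\circ H)\ge\det(G)\prod_aH_{a,a}$ for positive
semidefinite $G$ and $H$.

Fix $0<\tau\le1/10$. By Jensen's inequality $\theta(s)>1$ for $s\ne0$, so there
is $c>0$ with $\sum_a\log\theta(2x_a)\ge3c$ on the sphere $|x|=\tau$. For a
finite $\ell\le\Delta$ put
\[
\theta_N(s)=\sum_{u\le\ell}w_u2^{-(u-\bar u)s},\qquad
\Psi_N(x)=\sum_a\log\theta_N(2x_a).
\]
We can fix $\ell$ so that $\Psi_N\ge2c$ on the sphere for all large $N$. Since
$\Psi_N$ is convex and $\Psi_N(0)\le0$, it follows that $\Psi_N(x)\ge2c$ for
all $|x|\ge\tau$.

All the $\hat T_u$ are positive semidefinite. With probability tending to one,
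$\hat T_u\succeq\rme^{-c/p}G$ for every $u\le\ell$. On this event, for all $x$,
\[
\Gamma(x)\succeq\rme^{-c/p}\,G\circ\bigl(\theta_N(x_a+x_b)\bigr)_{a,b},
\]
and the last matrix is a sum of positive semidefinite matrices of rank one.
Oppenheim's inequality gives $\log\det\Gamma(x)\ge\log\det G-c+\Psi_N(x)$. So
$\log\det\Gamma$ is finite and smooth, and it is at least $\log\det G+c$ for
$|x|\ge\tau$. On the other hand $\Gamma(0)\to G$ in probability. With
probability tending to one, the minimum is thus attained, and only in
$|x|<\tau$. Hence $\hat x\to0$ in probability.

\paragraph{Step 3. Linearization}
We have $\theta(s)=1+\frac12\kappa\log(2)^2s^2+O(s^3)$. The log-determinant of
the limit in \eqref{eq:C2} is therefore
\[
\log\det G+\tfrac12\kappa\log(2)^2\sum_{a,b}(G^{-1}\circ G)_{a,b}(x_a+x_b)^2
+O(|x|^3).
\]
The rows of $G^{-1}\circ G$ sum to one, so its Hessian at zero is
$2\kappa\log(2)^2J$. Since $\sum_uw_u(u-\bar u)=0$, the gradient of
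$\log\det\Gamma$ at zero is
\[
-2\log(2)\dg\bigl(\Gamma(0)^{-1}Y\bigr),\qquad
Y=\sum_uw_u(u-\bar u)(\hat T_u-G).
\]
The gradient vanishes at $\hat x$. Integrating the Hessian along $[0,\hat x]$
and using \eqref{eq:C2}, we obtain
\begin{equation}\label{eq:lin}
\hat d-d^0=\frac{J^{-1}}{\kappa\log2}\dg(G^{-1}Y)+o_\PP(1)\,\|Y\| .
\end{equation}

\paragraph{Step 4. Limit laws}
Let $\hat Q_u=\sqrt{n_{j_0+u}}(\hat T_u-G)$. Then
\[
\sqrt n\,Y=\sum_u\sqrt{w_u}(u-\bar u)\hat Q_u,\qquad
\sqrt n(\Gamma(0)-G)=\sum_u\sqrt{w_u}\,\hat Q_u .
\]
Under \eqref{eq:nobias}, Theorem~\ref{thm:main} gives the joint limit of the
terms $u\le\ell$, for each finite $\ell\le\Delta$. By \eqref{eq:L1},
$\E\|\hat Q_u\|\le C$. The other terms thus have total $L^1$ norm at most
$C\sum_{u>\ell}(1+u)2^{-u/2}$, uniformly in $N$, and the same bound holds in
$L^2$ for the limiting series. Consequently
\[
\sqrt n\,\bigl(Y,\ \Gamma(0)-G\bigr)\law
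\Bigl(\sum_{u=0}^\Delta\sqrt{\nu_u}(u-\eta)Q(u),\ Q^G\Bigr).
\]
With \eqref{eq:lin}, this proves Theorem~\ref{thm:d}.

Since $\theta'(0)=0$, \eqref{eq:C2} gives
$\Gamma(\hat x)-\Gamma(0)=o_\PP(1)|\hat x|=o_\PP(n^{-1/2})$. This proves the
first claim of Theorem~\ref{thm:G}. The second follows by the delta method,
because $\hat G(\hat d)$ and $\Gamma(\hat x)$ have the same correlations. For
the third, write
\[
\hat G_{a,b}(\hat d)-G_{a,b}
=\bigl(2^{-\bar\jmath(\hat x_a+\hat x_b)}-1\bigr)\Gamma_{a,b}(\hat x)
+O_\PP(n^{-1/2}),
\]
and expand the exponential, using $\bar\jmath/j_0\to1$ and
$j_0\hat x\to0$ in probability.\qed

\end{document}
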